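\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ST}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Isomorphic without isometric universality]
{Isomorphic universality without isometric universality for
Banach spaces whose dual balls are uniform Eberlein compacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

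\subjclass[2020]{Primary 46B26; Secondary 03E35, 46B03, 46B04}

\begin{abstract}
We prove it consistent that the class of Banach spaces of density $\cc$ with a
uniformly G\^ateaux differentiable renorming has an isomorphically universal
member, although it has no isometrically universal member and there is no
universal uniform Eberlein compact space of weight $\cc$. The universal space
contains each member of the class with distortion $3$, and no space of density
$\cc$ achieves a smaller constant. Plichko spaces behave in the same way.
We also prove it consistent with the failure of the continuum hypothesis that one
Banach space of density $\omega_1$ contains all weakly compactly generated spaces
of density $\omega_1$, again with the optimal distortion $3$. Neither model has a
universal graph of the relevant cardinality. In contrast, we show in ZFC that an
isomorphically universal space for all Banach spaces of a given density always
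yields a universal graph.
\end{abstract}

\maketitle

\section{Introduction}

By the Banach--Mazur theorem, one separable Banach space contains all the others
isometrically. For classes of nonseparable spaces the existence of such an object
tends to depend on set theory, and there are three notions to compare.

\begin{definition}
A Banach space $Y$ \emph{contains $X$ with distortion $C$} if there is a linear map
$T:X\to Y$ with $\|x\|\le\|Tx\|\le C\|x\|$ for all $x\in X$. A member of a class of
Banach spaces is \emph{universal} if it contains each member with some distortion,
and \emph{isometrically universal} if it contains each member with distortion $1$.
A member of a class of compact spaces is \emph{universal} if it maps continuously
onto each member.
\end{definition}

For a class of compact spaces and a class of Banach spaces which are sent into each
other by $K\mapsto C(K)$ and $X\mapsto B_{X^*}$, we have the following implications
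between existence statements (see \cite[Proposition 1.2]{ug}):
\begin{align*}
\text{universal compact space}&\ \Rightarrow\ \text{isometrically universal Banach space}\\
&\ \Rightarrow\ \text{universal Banach space}.
\end{align*}
This paper is about the possibility of reversing them.

Our main example is the class of \emph{UG spaces}, those with an equivalent uniformly
G\^ateaux differentiable norm. Its compact counterpart consists of the
\emph{uniform Eberlein compacts}, the weakly compact subsets of Hilbert spaces.
A Banach space is \emph{Hilbert generated} if some bounded operator from a Hilbert
space into it has dense range. It is \emph{$1$-Plichko} if it has a linearly dense
subset $M$ such that the functionals vanishing on all but countably many elements of
$M$ form a $1$-norming subspace of the dual. It is \emph{Plichko} if it is isomorphic
to a $1$-Plichko space. We use the following result of Fabian, Godefroy and Zizler.

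\begin{theorem}[{\cite[Theorem 2]{fgz}}]\label{fgz}
A Banach space $X$ is UG if and only if $B_{X^*}$ with the weak$^*$ topology is a
uniform Eberlein compact. A compact space $K$ is uniform Eberlein if and only if
$C(K)$ is Hilbert generated.
\end{theorem}

Thus a UG space $X$ is isometric to a subspace of the Hilbert generated space
$C(B_{X^*})$, which has the same density. Hilbert generated spaces are UG and
$1$-Plichko, as one sees from the adjoint of the generating operator.

Benyamini, Rudin and Wage \cite{brw} asked whether there are universal uniform
Eberlein compacts. Bell \cite{bell} constructed one of weight $\kappa$ when
$2^{<\kappa}=\kappa$. By coding graphs, he also showed that consistently there is
none of weight $\omega_1$. Brech and Koszmider \cite{ug} proved the much stronger
Banach space version: for $\kappa=\omega_1$ and for $\kappa=\cc$, it is consistent
that no Banach space of density $\kappa$ contains all UG spaces of density $\kappa$
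isomorphically. D\v zamonja obtained this for $\omega_1$ in the Cohen model
\cite{dzcohen}, and studied small jointly universal families of compact spaces in
\cite{dzue}. On the positive side, Kubi\'s \cite{kubis} constructed under the continuum
hypothesis (CH) a complementably universal $1$-Plichko space of density $\omega_1$.
Borodulin-Nadzieja, Marsy and Ryduchowski \cite{bmr} derived a complementably universal
space with a long unconditional basis from a universal hypergraph.

None of these results distinguishes the three existence statements. The question of
their relationship is raised in \cite[Section 1]{ug} and runs through Koszmider's
survey \cite{survey}. For the class of all Banach spaces, D\v zamonja
\cite{dziso} conjectured that the three notions give the same universality numbers;
see also \cite{bkiso}. Our main result is that for UG spaces the notions do differ,
and that the dividing line is the distortion $3$.

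\begin{theorem}\label{mainc}
Let $\mathcal X$ be either the class of Hilbert generated spaces of density at most
$\cc$ or the class of $1$-Plichko spaces of density at most $\cc$. It is consistent
that $\cc=\omega_2$ and both of the following hold.
\begin{enumerate}
\item There is $Z\in\mathcal X$ such that for every $X\in\mathcal X$ there are
operators $T:X\to Z$ and $R:Z\to X$ with $RT=\mathrm{Id}_X$, $\|T\|\le3$ and
$\|R\|\le1$.
\item For every Banach space $Y$ of density at most $\cc$ there is a uniform Eberlein
compact $K$ of weight $\cc$ such that $Y$ does not contain $C(K)$ with any distortion
less than $3$.
\end{enumerate}
\end{theorem}

By (1), $Z$ contains each UG space of density $\cc$ with distortion $3$. So we obtain:

\begin{corollary}
It is consistent that there is a universal UG space of density $\cc$, but no
isometrically universal UG space of density $\cc$ and no universal uniform Eberlein
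compact of weight $\cc$. It is also consistent that there is a universal Plichko space
of density $\cc$ but no isometrically universal one.
\end{corollary}

At density $\omega_1$ we show that the conclusion of the theorem of Brech and Koszmider
does not follow from the negation of CH, nor even from the nonexistence of a universal
uniform Eberlein compact. Recall that \emph{Eberlein compacts} are the weakly compact
subsets of Banach spaces. They include the dual balls of UG spaces and, by \cite{al},
those of weakly compactly generated (WCG) spaces.

\begin{theorem}\label{mainomega}
It is consistent that $\omega_1<\cc$ and both of the following hold.
\begin{enumerate}
\item There is a Banach space $Z$ of density $\omega_1$ which contains with distortion
$3$ every Banach space of density at most $\omega_1$ whose dual ball is an Eberlein
compact.
\item For every Banach space $Y$ of density at most $\omega_1$ there is a uniform
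Eberlein compact $K$ of weight $\omega_1$ such that $Y$ does not contain $C(K)$ with
any distortion less than $3$.
\end{enumerate}
\end{theorem}

Here $Z$ cannot itself be WCG, since Argyros and Benyamini \cite{ab} proved that there
is no universal WCG space of density $\omega_1$.

A graph of cardinality $\kappa$ is \emph{universal} if every graph on $\kappa$ is
isomorphic to an induced subgraph of it. Part (2) of both theorems comes from the
following quantitative form of Bell's use of graphs.

\begin{proposition}\label{graph}
Let $\kappa$ be infinite. Suppose that a Banach space $Y$ of density at most $\kappa$
contains $C(K)$ with some distortion less than $3$, for each uniform Eberlein compact
$K$ of weight $\kappa$. Then there is a universal graph of cardinality $\kappa$.
\end{proposition}

\begin{proof}
Let $D\subseteq Y$ be dense and of cardinality at most $\kappa$. Define a graph $U$ on
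$D\times D\times\Q\times\kappa$ by joining $(y,y',c,v)$ to $(z,z',d,w)$ when $v\ne w$,
$c=d$, $\|y+z'\|>c$ and $\|z+y'\|>c$.

Given a graph $\Lambda$ on $\kappa$, let $K\subseteq 2^{\kappa\times2}$ consist of the
characteristic functions of the empty set, of the singletons, and of the sets
$\{(v,0),(w,1)\}$ with $v$ adjacent to $w$. This is a weakly compact subset of
$\ell_2(\kappa\times2)$ of weight $\kappa$. Let $a_v,a'_v\in C(K)$ be the evaluations at
$(v,0)$ and $(v,1)$. The norm of $2a_v-1+2a'_w$ is $3$ if $v,w$ are adjacent and $1$
otherwise. Let $T:C(K)\to Y$ witness distortion $C<3$. Fix a rational $c\in(C,3)$, and
choose $y_v,y'_v\in D$ at distance less than $\frac12\min(c-C,3-c)$ from $T(2a_v-1)$ and
$T(2a'_v)$ respectively. Then $\|y_v+y'_w\|>c$ exactly when $v,w$ are adjacent, so
$v\mapsto(y_v,y'_v,c,v)$ embeds $\Lambda$ into $U$.
\end{proof}

Our universal spaces therefore exist in the absence of universal graphs. This cannot
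happen for the class of all Banach spaces, by the following theorem of ZFC.

\begin{theorem}\label{mainall}
Let $\kappa$ be infinite. If the class of all Banach spaces of density $\kappa$ has a
universal member, then there is a universal graph of cardinality $\kappa$.
\end{theorem}

The outline of our forcing constructions is that of Shelah \cite{sh84,sh90} and Mekler
\cite{mekler} for universal graphs: add a generic object $Z$, and then force embeddings
of all other objects into almost disjoint parts of $Z$. The new point is the proof of
the chain condition. Suppose that two conditions describe pieces of a space $X$ which
overlap in a common root. For our classes the pieces can be chosen so that, for $w$ in
the root and $x,y$ in the two remaining parts,
\[
\max(\|w+x\|,\|w+y\|,\|w\|)\le\|w+x+y\|\le\|w+x\|+\|w+y\|+\|w\|.
\]
Thus the two pieces determine the norm on their sum up to a factor of $3$, and we can
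fix the corresponding norm in $Z$ before the norm in $X$ is decided. The errors do not
accumulate, because each new estimate is computed from the true norms of the pieces.
Since nothing else has to be decided in order to amalgamate two conditions, a generic
graph remains free to defeat any candidate for a universal graph.

Banach spaces are real. A seminorm on $c_{00}(\Gamma)$ \emph{defines} the Banach space
obtained by dividing by its kernel and completing. The characteristic function of $A$
is $\chi_A$. If $h$ is a partial injection from $\Gamma$ to $I$, then
$h_*:c_{00}(\Gamma)\to c_{00}(I)$ and $h^*:c_{00}(I)\to c_{00}(\Gamma)$ are given by
$h_*x=x\circ h^{-1}$ and $h^*z=z\circ h$, extended by zero. Forcing terminology is as
in \cite{kunen}. A \emph{$\lambda^+$-Kurepa tree} is a tree of height $\lambda^+$ with
levels of size at most $\lambda$ and more than $\lambda^+$ cofinal branches. We assume
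that trees have a single root. The constructible universe satisfies GCH and contains
such trees for $\lambda=\omega$ and $\lambda=\omega_1$ (see \cite{devlin}).
Sections 2, 3 and 4 are independent of each other.

\section{Density $\omega_1$}

In this section we prove Theorem \ref{mainomega}. Put $\Gamma=\omega_1\times\omega$.
The \emph{height} of $\gamma=(\xi,n)$ is $\hgt(\gamma)=\xi$, and the sets
$\omega_1\times\{n\}$ are the \emph{rows}. For $t\in\Z^\Gamma$ and $\xi\le\omega_1$,
the \emph{truncation} $t^\xi$ is obtained by setting all coordinates of height at least
$\xi$ equal to zero.

\begin{definition}
A nonempty closed set $K\subseteq2^\Gamma$ is \emph{normal} if it is closed under
truncations and each of its elements has only finitely many nonzero coordinates in each
row. For a nonempty closed $K\subseteq 2^\Gamma$, let $X_K$ be the Banach space defined by
\[
\|x\|_K=\max_{t\in K}\Big|\sum_\gamma x(\gamma)t(\gamma)\Big|,
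\]
and let $K^{(3)}=\{t_1-t_2+t_3:t_1,t_2,t_3\in K\}$.
\end{definition}

Note that $K\subseteq K^{(3)}$, and that $K^{(3)}$ is closed under truncations if $K$ is.

\begin{lemma}\label{normal}
If $X$ has density at most $\omega_1$ and $B_{X^*}$ is an Eberlein compact, then $X$
embeds isometrically into $X_K$ for some normal $K$.
\end{lemma}

\begin{proof}
Every Eberlein compact is homeomorphic to a weakly compact subset of a space $c_0(A)$
\cite{al}. After passing to positive and negative parts, we may identify $B_{X^*}$ with
a closed set $B\subseteq[0,1]^{\omega_1}$ contained in $c_0(\omega_1)$. Let $L$ be the
set of $s\in2^\Gamma$ such that $(\sum_n2^{-n-1}s(\xi,n))_{\xi<\omega_1}\in B$. Then $L$
is compact and maps onto $B$, so $X$ embeds isometrically into $C(L)$. Each $s\in L$ has
finitely many nonzero coordinates in each row.

For each $n$ list the finite subsets of $\omega_1\times(n+1)$ without repetitions as
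$(a_{\xi,n})_{\xi<\omega_1}$. For $s\in L$ put
$t_s(\xi,n)=\prod_{\gamma\in a_{\xi,n}}s(\gamma)$, and let
$K'=\{t_s:s\in L\}\cup\{0\}$. This set is closed, its elements have finitely many nonzero
coordinates in each row, and $X_{K'}$ is isometric to $C(L)$ by the Stone--Weierstrass
theorem.

For each finite $a\subseteq\Gamma$ choose finitely many points of $K'$ which realize all
restrictions of points of $K'$ to $a$. They have countable supports. So there is a
continuous increasing sequence $(\delta_\xi)_{\xi<\omega_1}$, with $\delta_0=0$, such that
the points chosen for any nonempty $a\subseteq\delta_\xi\times\omega$ are supported in
$\delta_\xi\times\omega$. Since $K'$ is closed and contains $0$, it is closed under
truncation at each $\delta_\xi$. Take injections
$k_\xi:[\delta_\xi,\delta_{\xi+1})\to\omega$ and a bijection
$\langle\cdot,\cdot\rangle:\omega^2\to\omega$. Move each coordinate $(\alpha,n)$ with
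$\alpha\in[\delta_\xi,\delta_{\xi+1})$ to $(\xi,\langle k_\xi(\alpha),n\rangle)$, and fill
the unused coordinates with zeros. Each new row draws on a single old row, so this turns
$K'$ into a normal set defining the same space.
\end{proof}

A finite approximation to the dual ball of $Z$ will have to specify the values of some
functionals, and also the heights below which they agree.

\begin{definition}
Let $u$ be a set whose elements have heights in $\omega_1$. A \emph{system on $u$} is a
nonempty set $F$ together with integers $\pi(i)$ for $\pi\in F$, $i\in u$, and a symmetric
function $\Delta:F^2\to\omega_1+1$, such that $\Delta(\pi,\pi)=\omega_1$ and
\[
\hgt(i)<\Delta(\pi,\pi')\ \Longrightarrow\ \pi(i)=\pi'(i).
\]
Distinct points of $F$ may have the same values. A map $\phi$ between systems is a
\emph{morphism} if $\Delta(\phi(\pi),\phi(\pi'))\ge\Delta(\pi,\pi')$ for all $\pi,\pi'$.
It is \emph{over} a set $v$ of common coordinates if it preserves the values at all
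$i\in v$. Similarly, if $h$ is a partial injection from the coordinates of one system to
those of another, a morphism in either direction is \emph{over $h$} if it matches the
value at $\gamma$ with the value at $h(\gamma)$ for all $\gamma\in\dom h$. We write
$F\preceq_vF'$ or $F\preceq_hF'$ if there is such a morphism from $F$ to $F'$.
\end{definition}

A nonempty subset of $\Z^\Gamma$ is regarded as a system, with $\Delta(t,t')$ the least
height at which $t$ and $t'$ differ, and $\Delta(t,t)=\omega_1$. Truncation at a fixed
height is a morphism. In a disjoint union of systems on the same set we put $\Delta=0$
between different summands. So a morphism on a disjoint union can be defined on each
summand separately.

\begin{lemma}\label{finite}
Let $K\subseteq2^\Gamma$ be nonempty and closed, and let $E\subseteq\Gamma$ be finite.
Then there is a continuous morphism $K\to K$ over $E$ with finite range.
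\end{lemma}

\begin{proof}
Write $t|\xi$ for the restriction of $t$ to $\xi\times\omega$, and put
$K_\xi=\{t|\xi:t\in K\}$. Call $s\in K_\xi$ \emph{good} if for some clopen
$O\subseteq2^{\xi\times\omega}$ containing $s$ there is a continuous morphism over $E$,
with finite range, from $\{t\in K:t|\xi\in O\}$ to $\{t\in K:t|\xi=s\}$. We must show
that the only element of $K_0$ is good. Fix $\eta$ with $E\subseteq\eta\times\omega$.
Every $s\in K_\eta$ is good, as witnessed by a constant map.

Suppose that all extensions of $s\in K_\xi$ in $K_{\xi+1}$ are good. They form a compact
set, so finitely many of their neighbourhoods $O_1,\dots,O_m$ cover it. Let
$\rho_1,\dots,\rho_m$ be the corresponding morphisms. By compactness there is a clopen
$O\ni s$ such that $t|(\xi+1)\in\bigcup_lO_l$ whenever $t\in K$ and $t|\xi\in O$. For such
$t$ put $\rho(t)=\rho_l(t)$, where $l$ is least with $t|(\xi+1)\in O_l$. If
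$\Delta(t,t')>\xi$, then $t$ and $t'$ use the same $l$. Otherwise
$\Delta(\rho(t),\rho(t'))\ge\xi\ge\Delta(t,t')$, since both images extend $s$. Hence $s$
is good.

If $\xi$ is a limit and $s\in K_\xi$ is good, then $O$ depends only on coordinates below
some $\zeta<\xi$, and the same morphism shows that $s|\zeta$ is good. Moreover, the union
of a chain of elements of the sets $K_\zeta$, $\zeta<\xi$, belongs to $K_\xi$. So if the
element of $K_0$ were not good, we could construct by recursion a chain of elements
$s_\xi\in K_\xi$, $\xi\le\eta$, none of them good. This is impossible.
\end{proof}

For the rest of the section we assume that, in the ground model $V$, $\kappa$ is a regular
cardinal with $\kappa^{\omega_1}=\kappa$ and $\TT$ is an $\omega_1$-Kurepa tree with
distinct cofinal branches $b_\beta$, $\beta<\kappa$. In the constructible universe one can
take $\kappa=\omega_2$. Put $I=\TT\times\omega$ and $I_\beta=b_\beta\times\omega$. The
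height of $(s,k)\in I$ is that of $s$.

Let $F$ be a finite system on a finite set $u\subseteq I$. For a nonempty downward closed
$D\subseteq\TT$ put $\hgt(D)=\sup\{\hgt(s)+1:s\in D\}$. Let $F^D$ be the system on $u$
with the same points as $F$, obtained by changing all values outside $D\times\omega$ to
zero and raising every $\Delta(\pi,\pi')\ge\hgt(D)$ to $\omega_1$. Call $F$
\emph{hereditary} if $F^D\preceq_uF$ for all such $D$. There are only finitely many
different systems $F^D$, and we let $\overline F$ be their disjoint union. It contains
$F=F^{\TT}$ as a summand.

\begin{lemma}\label{closure}
Let $F$ be a finite system on a finite set $u\subseteq I$.
\begin{enumerate}[\rm(a)]
\item $\overline F$ is hereditary.
\item If $F'$ is a hereditary system on $v\subseteq u$ and $F\preceq_vF'$, then
$\overline F\preceq_vF'$.
\item Let $K$ be normal and let $h$ be a height-preserving partial injection from $\Gamma$
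into $u\cap I_\beta$. If $F\preceq_hK^{(3)}$, then $\overline F\preceq_hK^{(3)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the identity is a morphism over $u$ from $(F^D)^{D'}$ to $F^{D\cap D'}$. For (b),
a morphism $F\to F'$ over $v$ is also a morphism $F^D\to(F')^D$ over $v$. For (c), let
$\tau:F\to K^{(3)}$ be a morphism over $h$, and let $\eta$ be the order type of
$D\cap b_\beta$. As $\eta\le\hgt(D)$, the map $\pi\mapsto\tau(\pi)^\eta$ is a morphism
$F^D\to K^{(3)}$ over $h$.
\end{proof}

\begin{definition}
The forcing $\ST_0$ consists of the pairs $(u,F)$, where $u\subseteq I$ is finite and $F$ is
a finite hereditary system on $u$ whose points are natural numbers. We put
$(u',F')\le(u,F)$ if $u\subseteq u'$ and $F\preceq_uF'\preceq_uF$.
\end{definition}

Any coordinate can be added to a condition by giving it the value zero at all points. If
$G_0\subseteq\ST_0$ is generic and $z\in c_{00}(I)$, put
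\[
\|z\|_Z=\max_{\pi\in F}\Big|\sum_iz(i)\pi(i)\Big|,
\]
where $(u,F)\in G_0$ and $u$ contains the support of $z$. This does not depend on the choice
of $(u,F)$. In any further extension, $Z$ denotes the Banach space defined by this seminorm.

\begin{definition}
In an extension of $V[G_0]$, let $K$ be normal and $\beta<\kappa$. The forcing
$\EE(K,\beta)$ consists of the finite height-preserving partial injections $h$ from $\Gamma$
into $I_\beta$ such that, for some $(u,F)\in G_0$ with $\ran h\subseteq u$,
\[
K\preceq_hF\preceq_hK^{(3)}.
\]
It is ordered by reverse inclusion.
\end{definition}

Constant morphisms show that the empty function is a condition. Every condition $h$ satisfies
\begin{equation}\label{three}
\|x\|_K\le\|h_*x\|_Z\le3\|x\|_K\qquad(x\in c_{00}(\dom h)).
\end{equation}

Let $\PP=\PP_\kappa$ be a finite support iteration $(\PP_\beta,\dot\ST_\beta)_{\beta<\kappa}$
with first step $\ST_0$ and the following later steps. If $\beta$ is odd, $\ST_\beta$ consists
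of the finite partial functions $[\omega_1]^2\to2$, and so adds a graph $\Lambda_\beta$ on
$\omega_1$. If $\beta>0$ is even, $\dot\ST_\beta=\EE(\dot K_\beta,\beta)$, where $\dot K_\beta$
is a $\PP_\beta$-name for a normal set, to be chosen by bookkeeping. Until we have proved the
c.c.c., $\omega_1$ means $\omega_1^V$; Lemma \ref{finite} does not need this ordinal to be a
cardinal. We write $p(0)=(u_p,F_p)$.

\begin{definition}\label{record}
Let $\beta>0$ be even, let $h$ be a finite height-preserving partial injection from $\Gamma$
into $I_\beta$, and let $E\subseteq\Gamma$ be a finite set containing $\dom h$. A condition
$p\in\PP_\beta$ \emph{records} $(h,E)$ if $\ran h\subseteq u_p$ and there are, in $V$,
\begin{itemize}
\item a finite set $W$ with $E\subseteq W\subseteq\Gamma$,
\item a finite system $J$ on $E$ in which
$\Delta(j,j'')\ge\min(\Delta(j,j'),\Delta(j',j''))$ for all $j,j',j''$,
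\item a morphism $\sigma:J\to F_p$ over $h$ such that $\sigma(j)(i)=0$ for $i\notin I_\beta$,
\item functions $\rho:2^W\to J$ and $\theta:F_p\times E\to\Z$,
\end{itemize}
such that $p$ forces the following.
\begin{enumerate}[(R1)]
\item The map $t\mapsto\rho(t|W)$ is a morphism $\dot K_\beta\to J$ over $E$.
\item There are morphisms $\iota:J\to\dot K_\beta$ over $E$ and $\tau:F_p\to\dot K_\beta^{(3)}$
over $h$ such that $\tau(\pi)(\gamma)=\theta(\pi,\gamma)$ for $\gamma\in E$. All $\iota(j)$ and
$\tau(\pi)$ vanish at every coordinate which lies outside $W$ and in a row meeting $E$.
\end{enumerate}
\end{definition}

We abbreviate $\rho(t|W)$ to $\rho(t)$.

\begin{lemma}\label{records}
If $p$ records $(h,E)$, then so does every extension of $p$ in $\PP_\beta$. If $p$ forces
$h\in\dot\ST_\beta$ and $E\supseteq\dom h$ is finite, then some extension of $p$ records $(h,E)$.
\end{lemma}

\begin{proof}
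Let $p'\le p$. Take morphisms $\phi:F_p\to F_{p'}$ and $\phi':F_{p'}\to F_p$ over $u_p$, and a
morphism $\phi'':(F_{p'})^{b_\beta}\to F_{p'}$ over $u_{p'}$. Since $\hgt(b_\beta)=\omega_1$, the
map $\phi''$ is a morphism $F_{p'}\to F_{p'}$ over $u_{p'}\cap I_\beta$, and the points in its
range vanish outside $I_\beta$. Replace $\sigma$ by $\phi''\phi\sigma$ and $\tau$ by $\tau\phi'$,
and change $\theta$ accordingly. This proves the first assertion.

For the second, work in a generic extension by a filter containing $p$. Let $(u,F)\in G_0$,
$\sigma_0:K_\beta\to F$ and $\tau:F\to K_\beta^{(3)}$ witness $h\in\ST_\beta$. Let $\rho_0$ be
given by Lemma \ref{finite} for $K_\beta$ and $E$. Let $J$ be a copy of the range of $\rho_0$ in
which only $\Delta$ and the values on $E$ are retained. Let $\iota$ be the natural map from $J$
onto that range, and put $\sigma=\sigma_0\iota$. The map $\rho_0$ depends on finitely many
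coordinates, and each $\iota(j)$ and $\tau(\pi)$ has finitely many nonzero coordinates in the rows
meeting $E$. So we can choose a suitable $W$, and define $\rho$ from $\iota^{-1}\rho_0$ and
$\theta$ from $\tau$. The objects $W,J,\sigma,\rho,\theta$ are finite and belong to $V$. Some
$p'\le p$ with $p'(0)\le(u,F)$ forces that they have the properties just described. Now pass from
$F$ to $F_{p'}$ as in the first paragraph, which also makes the points $\sigma(j)$ vanish outside
$I_\beta$.
\end{proof}

\begin{lemma}\label{density}
For even $\beta>0$ and $\gamma\in\Gamma$, it is forced that the conditions of $\ST_\beta$ whose
domain contains $\gamma$ are dense.
\end{lemma}

\begin{proof}
Suppose that $p\in\PP_\beta$ forces $h\in\dot\ST_\beta$, where $\gamma\notin\dom h$. We may assume
that $p$ records $(h,E)$ for $E=\dom h\cup\{\gamma\}$. Choose $i\in I_\beta\setminus u_p$ of height
$\hgt(\gamma)$, and put $h'=h\cup\{(\gamma,i)\}$ and $u'=u_p\cup\{i\}$.

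Turn $F_p$ into a system on $u'$ by setting $\pi(i)=\theta(\pi,\gamma)$. Turn $J$ into a system on
$u'$ by giving $j$ the values of $\sigma(j)$ on $u_p$ and the value $j(\gamma)$ at $i$. These are
systems because $\tau$ and $\sigma$ are morphisms. Let $F'$ be their disjoint union. The identity
and $\sigma$ show that $F'\preceq_{u_p}F_p$, so $(u',\overline{F'})\le p(0)$ by Lemma
\ref{closure}. Let $p'$ be $p$ with $p(0)$ replaced by this condition. Then $p'$ forces that $\rho$
witnesses $\dot K_\beta\preceq_{h'}F'$, and that $\tau$ and $\iota$ witness
$F'\preceq_{h'}\dot K_\beta^{(3)}$. By Lemma \ref{closure}(c), it forces $h'\in\dot\ST_\beta$.
\end{proof}

Call $p\in\PP$ \emph{determined} if $p(\beta)$ is a check name for each $\beta>0$ in its support,
and $p|\beta$ records $(p(\beta),\dom p(\beta))$ whenever such a $\beta$ is even. The determined
conditions are dense, by Lemma \ref{records} and induction on the largest element of the support.
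The next lemma is the heart of the construction.

\begin{lemma}\label{amalgam}
Let $(p_\alpha)_{\alpha<\omega_1}\subseteq\PP$ and let $\beta_0<\kappa$ be odd. There are
$\alpha\ne\alpha'$ and $r\le p_\alpha,p_{\alpha'}$ such that $r(\beta_0)$ is the check name of a
function which is not defined at $\{\alpha,\alpha'\}$. In particular, $\PP$ satisfies the c.c.c.
\end{lemma}

\begin{proof}
We may assume that the $p_\alpha$ are determined. After discarding some indices, we may also assume
that their supports form a $\Delta$-system with a root $S$ containing $0$ and $\beta_0$. Let $S'$
be the set of positive even elements of $S$. With $p_\alpha$ associate the finite structure which
consists of the $p_\alpha(\beta)$ for $\beta\in S$ and of the objects $W,J,\sigma,\rho$ from
Definition \ref{record} for $\beta\in S'$. Let $O_\alpha$ consist of $\alpha$ and all countable
ordinals which occur in this structure as heights, as values of $\Delta$, or as vertices in a graph
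condition.

Thin out so that the $O_\alpha$ form a $\Delta$-system. Fix a countable $\delta>0$ above its root,
such that $I_\beta\cap I_{\beta'}$ contains only coordinates of height less than $\delta$ for
distinct $\beta,\beta'\in S$. After discarding countably many indices, $\alpha\ge\delta$ and
$O_\alpha\cap\delta$ is the root. There are only countably many coordinates of height less than
$\delta$. So we can find $\alpha\ne\alpha'$ for which there is an isomorphism $e$ between the two
structures with the following properties: it acts on ordinals as the increasing bijection
$O_\alpha\to O_{\alpha'}$, it fixes the coordinates of height less than $\delta$, and it preserves
the rows of $\Gamma$.

Write $p=p_\alpha$ and $q=p_{\alpha'}$. For $\beta\in S'$ put $h_\beta^p=p(\beta)$ and
$E_\beta^p=\dom h^p_\beta$, denote the associated objects by $W^p_\beta,J^p_\beta,\dots$, and do
likewise for $q$. The coordinates shared by the two structures are exactly those of height less
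than $\delta$ in either of them. In particular, $h_\beta=h_\beta^p\cup h_\beta^q$ is an injection.

\smallskip
\noindent\textbf{Step 1: the first coordinate.}
Put $u=u_p\cup u_q$. Let $F_p^0$ and $F_q^0$ be $F_p$ and $F_q$, extended to $u$ by zero values.
For $\beta\in S'$ let
\[
M_\beta=\{(j,j')\in J^p_\beta\times J^q_\beta:\Delta(e(j),j')\ge\delta\},
\]
with $\Delta((j,j'),(k,k'))=\min(\Delta(j,k),\Delta(j',k'))$. Give $(j,j')$ the values of
$\sigma_\beta^p(j)$ on $u_p$ and those of $\sigma_\beta^q(j')$ on $u_q$. This is unambiguous, since
for $i\in u_p\cap u_q$ we have
\[
\sigma_\beta^p(j)(i)=\sigma_\beta^q(e(j))(i)=\sigma_\beta^q(j')(i).
\]
So $M_\beta$ is a system on $u$. Let $F$ be the disjoint union of $F_p^0$, $F_q^0$ and all the
$M_\beta$, and put $r(0)=(u,\overline F)$.

We claim that $r(0)\le p(0)$. Clearly $F_p\preceq_{u_p}\overline F$. By Lemma \ref{closure}(b), it
remains to map each summand of $F$ to $F_p$ over $u_p$. For $F_p^0$ use the identity, and for
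$M_\beta$ use $(j,j')\mapsto\sigma_\beta^p(j)$. For $F_q^0$, let $D$ be the set of nodes of height
less than $\delta$. Then $e^{-1}$ is a morphism $F_q^0\to(F_p)^D$ over $u_p$, and
$(F_p)^D\preceq_{u_p}F_p$ because $F_p$ is hereditary. By symmetry, $r(0)\le q(0)$.

\smallskip
\noindent\textbf{Step 2: the other coordinates.}
For $\beta\in S\setminus\{0\}$ put $r(\beta)=p(\beta)\cup q(\beta)$. Outside $S$, let $r(\beta)$ be
whichever of $p(\beta)$, $q(\beta)$ is nontrivial, if either is. For odd $\beta\in S$ the union is a
function. It is not defined at $\{\alpha,\alpha'\}$, since $\alpha\notin O_{\alpha'}$ and
$\alpha'\notin O_\alpha$.

We show by induction that $r|\beta$ is a condition below $p|\beta$ and $q|\beta$. The only step
needing proof is that, for $\beta\in S'$, the condition $r|\beta$ forces $h_\beta\in\dot\ST_\beta$.
Work in an extension by a generic filter containing $r|\beta$, and drop the subscript $\beta$.
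Statements (R1) and (R2) hold there for both $p$ and $q$.

First we show that $K\preceq_hF$. Let $t\in K$. Then $t^\delta\in K$, and
$e(\rho^p(t^\delta))=\rho^q(t^\delta)$, because $e$ carries $t^\delta|W^p$ to $t^\delta|W^q$. As
$\rho^p$ and $\rho^q$ are morphisms and $e$ preserves the relation $\Delta\ge\delta$, we also have
\[
\Delta\big(e(\rho^p(t)),e(\rho^p(t^\delta))\big)\ge\delta
\quad\text{and}\quad
\Delta\big(\rho^q(t^\delta),\rho^q(t)\big)\ge\delta .
\]
Hence $(\rho^p(t),\rho^q(t))\in M_\beta$. The map $t\mapsto(\rho^p(t),\rho^q(t))$ is a morphism over
$h$.

Next we show that $F\preceq_hK^{(3)}$. The coordinates in $E^q\setminus E^p$ lie outside $W^p$ and in
rows meeting $E^p$. By (R2), all $\iota^p(j)$ and $\tau^p(\pi)$ vanish on $E^q\setminus E^p$.
Symmetrically, all $\iota^q(j')$ and $\tau^q(\pi)$ vanish on $E^p\setminus E^q$. So $\tau^p$ and
$\tau^q$ are morphisms over $h$ from $F_p^0$ and $F_q^0$ to $K^{(3)}$. On $M_\beta$ use the morphism
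\[
(j,j')\mapsto\iota^p(j)-\iota^q(j')^\delta+\iota^q(j').
\]
The right-hand side belongs to $K^{(3)}$. It agrees with $j$ on $E^p$ and with $j'$ on
$E^q\setminus E^p$, so this morphism is over $h$. Finally, let $\beta'\in S'\setminus\{\beta\}$. The
points of $M_{\beta'}$ vanish outside $I_{\beta'}$, and hence at all $h(\gamma)$ with
$\hgt(\gamma)\ge\delta$. Therefore
\[
(j,j')\mapsto\tau^p(\sigma^p_{\beta'}(j))^\delta
\]
is a morphism $M_{\beta'}\to K^{(3)}$ over $h$.

By Lemma \ref{closure}(c) we get $K\preceq_h\overline F\preceq_hK^{(3)}$. Since
$(u,\overline F)\in G_0$, this shows that $h\in\ST_\beta$.
\end{proof}

\begin{theorem}
For a suitable choice of the names $\dot K_\beta$, the forcing $\PP$ forces that $\cc=\kappa$, that
there is no universal graph of cardinality $\omega_1$, and that $Z$ contains $X_K$ with distortion
$3$ for every normal $K$.
\end{theorem}

\begin{proof}
The iteration is c.c.c., its steps have cardinality at most $\omega_1$, and it adds Cohen reals
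cofinally often. So it forces $\cc=\kappa$, and every subset of $\omega_1$ in the extension appears
at an intermediate stage. There are $\kappa$ nice names for such subsets.

A normal set $K$ in the final model is determined by its family of restrictions to finite subsets of
$\Gamma$, which is coded by a subset of $\omega_1$. If an intermediate model $V'$ contains this
family, then $K\cap V'$ belongs to $V'$ and is normal there. By compactness in $V'$, it has the same
finite restrictions as $K$. So the usual bookkeeping lets us arrange that for each normal $K$ in the
final model there is an even $\beta>0$ with $\|\cdot\|_{K_\beta}=\|\cdot\|_K$. By Lemma \ref{density},
the union of the generic filter on $\ST_\beta$ is an injection defined on all of $\Gamma$. By
\eqref{three}, it induces an embedding of $X_K$ into $Z$ with distortion $3$.

Any graph on $\omega_1$ in the final model has a $\PP_\beta$-name $\dot U$ for some odd $\beta$.
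Suppose that $p$ forces $\dot f$ to embed $\dot\Lambda_\beta$ into $\dot U$ as an induced subgraph.
Choose $p_\alpha\le p$ and $\eta_\alpha$ with $p_\alpha\Vdash\dot f(\alpha)=\eta_\alpha$, and apply
Lemma \ref{amalgam} with $\beta_0=\beta$. Extend $r|\beta$ in $\PP_\beta$ to decide whether
$\eta_\alpha$ and $\eta_{\alpha'}$ are adjacent in $\dot U$. Extend $r(\beta)$ by the opposite decision
for $\{\alpha,\alpha'\}$, and keep the remaining coordinates of $r$. The resulting extension of $p$
forces that $\dot f$ is not an embedding, a contradiction.
\end{proof}

Since $|I|=\omega_1$, Theorem \ref{mainomega} now follows from Lemma \ref{normal} and Proposition
\ref{graph}.

\section{Density $\cc$}

In this section we prove Theorem \ref{mainc}. Conditions will be countable, which allows us to use
projections in place of systems and to keep $Z$ inside the class. We force with a $\sigma$-closed
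iteration, followed by the forcing $\CC$ of finite partial functions $\omega_2\to2$. For $\xi<\omega_2$,
let $\CC_\xi$ consist of the conditions with domain contained in $\xi$.

We assume that $V$ satisfies GCH and contains an $\omega_2$-Kurepa tree $\TT$ with distinct cofinal
branches $b_\beta$, $\beta<\omega_3$. Now put
\[
\Gamma=\omega_2\times\omega_1,\qquad I=\TT\times\omega_1,\qquad I_\beta=b_\beta\times\omega_1 .
\]
The height of a coordinate is again given by its first entry, and $x^\xi$ is $x$ with all coordinates
of height at least $\xi$ set equal to zero. Throughout this section, vectors in $c_{00}$ have rational
coordinates. We write $|x|$ for the $\ell_2$-norm of $x$ if $\mathcal X$ is the class of Hilbert
generated spaces, and for the $\ell_1$-norm if $\mathcal X$ is the class of $1$-Plichko spaces.

A \emph{$\CC$-real} is a nice $\CC$-name for a real number, two names being identified if they are
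forced to be equal. It is a \emph{$\CC_\xi$-real} if it can be represented by a $\CC_\xi$-name.
Inequalities, algebraic operations, and countable suprema and infima of $\CC$-reals are understood as
forced by the trivial condition of $\CC$. Nice names for reals are countable objects. Hence
$\sigma$-closed forcing adds no $\CC$-reals and does not change these relations. By CH there are only
$\omega_1$ many $\CC_\xi$-reals for each $\xi<\omega_2$.

\begin{definition}
Let $u$ be a subset of $\Gamma$ or of $I$. An \emph{admissible seminorm on $u$} is a map $N$ from
$c_{00}(u)$ to the $\CC$-reals which satisfies the axioms of a seminorm over $\Q$ and the following
conditions for all $x$ and all $\xi<\omega_2$:
\begin{enumerate}[({A}1)]
\item $N(x^\xi)\le N(x)$;
\item if $x=x^{\xi+1}$, then $N(x)$ is a $\CC_\xi$-real;
\item $N(x)\le2|x|$.
\end{enumerate}
A set $E\subseteq u$ is \emph{$N$-contractive} if $N(x\chi_E)\le N(x)$ for all $x\in c_{00}(u)$. An
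admissible seminorm $\nu$ on $\Gamma$ is \emph{normal} if $\nu(x)\le|x|$ for all $x$, and every
countable subset of $\Gamma$ is contained in a countable $\nu$-contractive set.
\end{definition}

\begin{lemma}\label{normalc}
Let $V'$ be a cardinal-preserving $\sigma$-closed extension of $V$, and let $H\subseteq\CC$ be generic
over $V'$. In $V'[H]$, every $X\in\mathcal X$ is isometric to the space defined by the interpretation
of a normal seminorm from $V'$.
\end{lemma}

\begin{proof}
The model $V'$ satisfies CH, so $\cc=\omega_2$ in $V'[H]$. There $X$ has a linearly dense family
$(x_\alpha)_{\alpha<\omega_2}$, possibly with zero terms, such that
$\|\sum a(\alpha)x_\alpha\|\le|a|$ for $a\in c_{00}(\omega_2)$ and the functionals with countable support
on this family are $1$-norming. In the Hilbert generated case, take the images of $\omega_2$ vectors of an
orthonormal basis under a generating operator of norm at most $1$. In the $1$-Plichko case, normalize a
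subset of the set $M$ from the definition. Choose names for which all this is forced by the trivial
condition, and let $\nu_0(a)$ be the $\CC$-real naming $\|\sum a(\alpha)x_\alpha\|$.

By the c.c.c., there is in $V'$ a function assigning to each $a\in c_{00}(\omega_2)$ a countable set
$c(a)\subseteq\omega_2$, with $c(0)=\emptyset$, having two properties. The name $\nu_0(a)$ uses only Cohen
coordinates from $c(a)$. It is also forced that $\nu_0(a)$ is the supremum of the values at
$\sum a(\alpha)x_\alpha$ of countably many functionals of norm at most $1$ supported in $c(a)$. Call
$E\subseteq\omega_2$ \emph{closed} if $c(a)\subseteq E$ for all $a\in c_{00}(E)$. If $E$ is closed, the
functionals chosen for $a\chi_E$ do not distinguish $a\chi_E$ from $a$, and so
$\nu_0(a\chi_E)\le\nu_0(a)$. Every countable set is contained in a countable closed set. The closed
ordinals form a club in $\omega_2$, with increasing enumeration $(\delta_\xi)_{\xi<\omega_2}$ and
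$\delta_0=0$.

Let $g:\omega_2\to\Gamma$ be an injection sending $[\delta_\xi,\delta_{\xi+1})$ to coordinates of height
$\delta_{\xi+1}$, and put $\nu(x)=\nu_0(x\circ g)$. The preimage under $g$ of the coordinates of height less
than $\eta$ is a closed ordinal, which gives (A1). The preimage of the coordinates of height at most $\eta$
is a closed ordinal not exceeding $\eta$, which gives (A2). The remaining requirements are immediate.
\end{proof}

\begin{definition}
The forcing $\ST_0$ consists of the pairs $(u,N)$, where $u\subseteq I$ is countable and $N$ is an
admissible seminorm on $u$. We put $(u',N')\le(u,N)$ if $u\subseteq u'$, $N'$ extends $N$, and $u$ is
$N'$-contractive.
\end{definition}

The union of a decreasing sequence of conditions is a lower bound for it. Any countable set can be added
to $u$ by putting $N'(z)=N(z\chi_u)$. So a generic filter $G_0$ gives an admissible seminorm $N_Z$ on $I$,
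and $u$ is $N_Z$-contractive whenever $(u,N)\in G_0$.

\begin{definition}
In a $\sigma$-closed extension of $V[G_0]$, let $\nu$ be normal and $\beta<\omega_3$. The forcing
$\EE(\nu,\beta)$ consists of the countable height-preserving partial injections $h$ from $\Gamma$ into
$I_\beta$ such that
\begin{enumerate}[(E1)]
\item $N_Z(h_*x)\le3\nu(x)$ for all $x\in c_{00}(\Gamma)$;
\item $\nu(h^*z)\le N_Z(z)$ for all $z\in c_{00}(I)$.
\end{enumerate}
It is ordered by reverse inclusion.
\end{definition}

Note that $x$ and $z$ are not required to be supported in $\dom h$ and $\ran h$. As vectors have finite
supports, the union of a decreasing sequence of conditions is a condition.

Let $\PP=\PP_{\omega_3}$ be a countable support iteration with first step $\ST_0$ and the following later
steps. If $\beta$ is odd, $\ST_\beta$ consists of the countable partial functions $[\omega_2]^2\to2$, and so
adds a graph $\Lambda_\beta$ on $\omega_2$. If $\beta>0$ is even, $\dot\ST_\beta=\EE(\dot\nu_\beta,\beta)$,
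where $\dot\nu_\beta$ is a $\PP_\beta$-name for a normal seminorm, to be chosen by bookkeeping. The iteration
is $\sigma$-closed. Until we have proved the chain condition, $\omega_2$ means $\omega_2^V$. We write
$p(0)=(u_p,N_p)$.

For even $\beta>0$, say that $p\in\PP_\beta$ \emph{records} $h$ if $\ran h\subseteq u_p$, $p$ decides the
restriction of $\dot\nu_\beta$ to $c_{00}(\dom h)$, and $p$ forces that $h\in\dot\ST_\beta$ and that $\dom h$
is $\dot\nu_\beta$-contractive.

\begin{lemma}\label{densityc}
Suppose that $p\in\PP_\beta$ forces $h\in\dot\ST_\beta$, where $\beta>0$ is even, and let
$E_0\subseteq\Gamma$ be countable. Then some $p'\le p$ records some $h'\supseteq h$ with
$E_0\subseteq\dom h'$.
\end{lemma}

\begin{proof}
By extending $p$, we may assume that it forces some countable $E\supseteq E_0\cup\dom h$ to be
$\dot\nu_\beta$-contractive, that it decides the restriction $\nu$ of $\dot\nu_\beta$ to $c_{00}(E)$, and that
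$\ran h\subseteq u_p$. There are $\omega_1$ coordinates of each height in $I_\beta$. So $h$ extends to a
height-preserving injection $h':E\to I_\beta$ whose new values lie outside $u_p$. On $u'=u_p\cup\ran h'$ define
the admissible seminorm
\[
N'(z)=\max\big(N_p(z\chi_{u_p}),\nu(h'^*z)\big).
\]
For $z\in c_{00}(u_p)$ we have $\nu(h'^*z)=\nu(h^*z)\le N_p(z)$ by (E2). Hence $(u',N')\le p(0)$. Let $p'$ be
$p$ with $p(0)$ replaced by $(u',N')$. It forces that
\[
N_Z(h'_*x)=\max\big(N_Z(h_*x),\dot\nu_\beta(x\chi_E)\big)\le3\dot\nu_\beta(x)
\]
for all $x\in c_{00}(\Gamma)$, and that $\dot\nu_\beta(h'^*z)\le N'(z\chi_{u'})\le N_Z(z)$ for all
$z\in c_{00}(I)$.
\end{proof}

Call $p\in\PP$ \emph{determined} if $p(\beta)$ is a check name for each $\beta>0$ in its support, and
$p|\beta$ records $p(\beta)$ whenever such a $\beta$ is even.

\begin{lemma}
The determined conditions are dense in $\PP$.
\end{lemma}

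\begin{proof}
Starting from a given condition, construct a decreasing sequence $(p_n)$ in which each positive element of
the union of the supports is treated infinitely often. To treat $\beta$ at step $n$, extend $p_n|\beta$ to
decide $p_n(\beta)$. If $\beta$ is even, then apply Lemma \ref{densityc}, so that $p_{n+1}|\beta$ records
$p_{n+1}(\beta)$. Let $p(0)$ be the union of the $p_n(0)$. For $\beta>0$, let $p(\beta)$ be the union of the
ground model functions obtained when $\beta$ was treated. By induction on $\beta$, $p|\beta$ is a condition below
every $p_n|\beta$. An increasing union of contractive sets is contractive, so $p$ is determined.
\end{proof}

\begin{lemma}\label{amalgamc}
Let $A\subseteq\omega_2$ have cardinality $\omega_2$, let $(p_\alpha)_{\alpha\in A}\subseteq\PP$, and let
$\beta_0<\omega_3$ be odd. There are distinct $\alpha,\alpha'\in A$ and $r\le p_\alpha,p_{\alpha'}$ such that
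$r(\beta_0)$ is the check name of a function which is not defined at $\{\alpha,\alpha'\}$. In particular, $\PP$
satisfies the $\omega_2$-c.c.
\end{lemma}

\begin{proof}
We may assume that the $p_\alpha$ are determined. By CH, we may also assume that their supports form a
$\Delta$-system with a countable root $S$ containing $0$ and $\beta_0$. Let $S'$ be the set of positive even
elements of $S$. Let $O_\alpha$ consist of $\alpha$, the heights of the elements of $u_{p_\alpha}$, and the
vertices occurring in $p_\alpha(\beta)$ for odd $\beta\in S$. Thin out so that these countable sets form a
$\Delta$-system. Fix $\delta<\omega_2$ above its root and above the heights of all elements of
$I_\beta\cap I_{\beta'}$, for distinct $\beta,\beta'\in S$. After discarding at most $\omega_1$ indices,
$\alpha\ge\delta$ and $O_\alpha\cap\delta$ is the root.

By CH and (A2), there are only $\omega_1$ possibilities for the restriction of $(p_\alpha(\beta))_{\beta\in S}$
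to the coordinates and vertices below $\delta$. Take $\alpha\ne\alpha'$ with the same restriction, and write
$p=p_\alpha$ and $q=p_{\alpha'}$. For $\beta\in S'$ put $h^p_\beta=p(\beta)$ and $E^p_\beta=\dom h_\beta^p$, and
let $\nu^p_\beta$ be the seminorm on $E_\beta^p$ decided by $p|\beta$. Do likewise for $q$. The function
$h_\beta=h_\beta^p\cup h_\beta^q$ is an injection. Since (E2) is forced, we have in $V$
\begin{equation}\label{old}
\nu^p_\beta((h_\beta^p)^*z)\le N_p(z)\qquad(z\in c_{00}(u_p)),
\end{equation}
and similarly for $q$.

\smallskip
\noindent\textbf{Step 1: the first coordinate.}
For $\beta\in S'$ and $x\in c_{00}(E^p_\beta\cup E^q_\beta)$ put
\[
M_\beta(x)=\inf\{\nu_\beta^p(x_1)+\nu^q_\beta(x_2):x=x_1+x_2,\ x_1\in c_{00}(E_\beta^p),\
x_2\in c_{00}(E_\beta^q)\}.
\]
This is an admissible seminorm. Indeed, decompositions of $x$ can be truncated, which gives (A1). For the same
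reason, if $x=x^{\xi+1}$ we may restrict the infimum to decompositions supported at heights at most $\xi$, which
gives (A2). Splitting $x$ into two disjointly supported parts gives (A3). So on $u=u_p\cup u_q$ we have the
admissible seminorm
\[
N(z)=\sup\big(\{N_p(z\chi_{u_p}),N_q(z\chi_{u_q})\}\cup\{M_\beta(h_\beta^*z):\beta\in S'\}\big).
\]
Let $z\in c_{00}(u_p)$. Then $N_q(z\chi_{u_q})=N_q(z^\delta)=N_p(z^\delta)\le N_p(z)$. Also
$h_\beta^*z=(h_\beta^p)^*z$, so $M_\beta(h_\beta^*z)\le N_p(z)$ by \eqref{old}. Thus $N$ extends $N_p$, and $u_p$
is clearly $N$-contractive. The same holds for $q$. Hence $r(0)=(u,N)$ extends both $p(0)$ and $q(0)$.

\smallskip
\noindent\textbf{Step 2: the other coordinates.}
For $\beta\in S\setminus\{0\}$ put $r(\beta)=p(\beta)\cup q(\beta)$. Outside $S$, let $r(\beta)$ be whichever of
$p(\beta)$, $q(\beta)$ is nontrivial, if either is. For odd $\beta\in S$ the union is a function, and it is not
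defined at $\{\alpha,\alpha'\}$. We show by induction that $r|\beta$ is a condition below $p|\beta$ and $q|\beta$.
The only step needing proof is that $r|\beta$ forces $h_\beta\in\dot\ST_\beta$ for $\beta\in S'$. Work in an
extension by a generic filter containing $r|\beta$, and drop the subscript $\beta$ from $h$, $E$ and $\nu$.

The seminorm $\nu$ extends $\nu^p$ and $\nu^q$. By the triangle inequality it is dominated by $M_\beta$ on
$c_{00}(E^p\cup E^q)$. So for $z\in c_{00}(I)$,
\[
\nu(h^*z)\le M_\beta(h^*z)\le N(z\chi_u)\le N_Z(z),
\]
which is (E2).

To prove (E1), let $x\in c_{00}(\Gamma)$ and $z=h_*x$. We estimate each term in the definition of $N(z)$. As $h^p$
is a condition, $N_p(z\chi_{u_p})=N_p(h^p_*x)\le3\nu(x)$, and likewise for $q$. Next,
\[
h^*z=x\chi_{E^p}+\big(x\chi_{E^q}-(x\chi_{E^q})^\delta\big).
\]
Since $E^p$ and $E^q$ are $\nu$-contractive and $\nu$ satisfies (A1), it follows that
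\[
M_\beta(h^*z)\le\nu(x\chi_{E^p})+\nu(x\chi_{E^q})+\nu((x\chi_{E^q})^\delta)\le3\nu(x).
\]
Finally, let $\beta'\in S'\setminus\{\beta\}$. The vector $z$ is supported in $I_\beta$, so it vanishes at all
coordinates of $I_{\beta'}$ of height at least $\delta$. Hence $h_{\beta'}^*z=(h^p_{\beta'})^*(z^\delta)$, where
$z^\delta=h^p_*(x^\delta)$. By \eqref{old},
\[
M_{\beta'}(h_{\beta'}^*z)\le N_p(h^p_*(x^\delta))\le3\nu(x^\delta)\le3\nu(x).
\]
Therefore $N_Z(z)=N(z)\le3\nu(x)$.
\end{proof}

\begin{theorem}
For a suitable choice of the names $\dot\nu_\beta$, the forcing $\PP\times\CC$ forces that $\cc=\omega_2$, that
statement {\rm(1)} of Theorem \ref{mainc} holds, and that there is no universal graph of cardinality $\omega_2$.
\end{theorem}

\begin{proof}
Let $G\times H$ be generic. As $\PP$ is $\sigma$-closed and $\omega_2$-c.c., $V[G]$ has the same cardinals as $V$
and satisfies CH. So $\cc=\omega_2$ in $V[G][H]$. There are $\omega_3$ determined conditions. By GCH and the chain
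condition, the subsets of $\omega_2$ in $V[G]$ are represented by $\omega_3$ nice names, and each of them appears at
an intermediate stage. A seminorm on $\Gamma$ with values in the $\CC$-reals is coded by such a subset. Its normality
is absolute between these models, since no countable sets of ordinals are added. So the usual bookkeeping lets us
arrange that every normal seminorm in $V[G]$ is $\nu_\beta$ for some even $\beta>0$.

In $V[G][H]$, let $Z$ be the Banach space defined by the interpretation of $N_Z$, extended to real scalars. Its density
is at most $\omega_2$. In the Hilbert generated case, (A3) gives a bounded operator $\ell_2(I)\to Z$ with dense range.
In the $1$-Plichko case, each $z\in c_{00}(I)$ is supported in a countable $N_Z$-contractive set $u$. Composing a
functional which norms $z$ with the coordinate projection onto $u$, we get a countably supported functional of norm at
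most $1$ which still norms $z$. So $Z\in\mathcal X$ in both cases.

Let $X\in\mathcal X$. By Lemma \ref{normalc}, we may assume that $X$ is defined by the interpretation of some $\nu_\beta$.
By Lemma \ref{densityc}, the union $h$ of the generic filter on $\ST_\beta$ is an injection defined on all of $\Gamma$.
It satisfies (E1) and (E2), and $h^*h_*$ is the identity. So $h_*$ and $h^*$ induce operators $T$ and $R$ as required.

Any graph on $\omega_2$ in $V[G][H]$ has a nice $\CC$-name which appears at an intermediate stage of $\PP$. So it has a
$\PP_\beta\times\CC$-name $\dot U$ for some odd $\beta$. Suppose that $(p,c)$ forces $\dot f$ to embed
$\dot\Lambda_\beta$ into $\dot U$ as an induced subgraph. For $\alpha<\omega_2$ choose $(p_\alpha,c_\alpha)\le(p,c)$
forcing $\dot f(\alpha)=\eta_\alpha$. The $c_\alpha$ are pairwise compatible for $\alpha$ in some set $A$ of cardinality
$\omega_2$. Apply Lemma \ref{amalgamc} with $\beta_0=\beta$. Extend $(r|\beta,c_\alpha\cup c_{\alpha'})$ in
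$\PP_\beta\times\CC$ to decide whether $\eta_\alpha$ and $\eta_{\alpha'}$ are adjacent in $\dot U$. Extend $r(\beta)$ by
the opposite decision for $\{\alpha,\alpha'\}$, and keep the remaining coordinates of $r$. The resulting condition forces
that $\dot f$ is not an embedding, a contradiction.
\end{proof}

Together with Proposition \ref{graph}, this proves Theorem \ref{mainc}.

\section{The class of all Banach spaces}

In this section we prove Theorem \ref{mainall}. Since the distortion is now arbitrary, a single copy of the graph will
not suffice. We place a copy at every node of a tall finite-height tree, and show that one of the copies can be recovered
from the embedding.

\begin{proof}[Proof of Theorem \ref{mainall}]
Let $Y$ be universal for Banach spaces of density $\kappa$. Fix a dense set $D\subseteq Y$ and a set
$\Psi\subseteq B_{Y^*}$, both of cardinality at most $\kappa$, such that each nonzero $y\in Y$ satisfies
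$\psi(y)>\|y\|/2$ for some $\psi\in\Psi$. Define a graph $U$ on $\Psi\times D\times\kappa$ by joining $(\psi,y,v)$ to
$(\psi',y',w)$ when $v\ne w$, $\psi(y')>1/8$ and $\psi'(y)>1/8$. We show that $U$ is universal.

Let $\Lambda$ be a graph on $\kappa$, and write $v\sim w$ for adjacency. For $n\ge1$ and $s\in\kappa^{\le n}$ put
$[s]=\{t\in\kappa^n:s\subseteq t\}$. For $s\in\kappa^{<n}$ and $w<\kappa$ put $B_{s,w}=\bigcup_{v\sim w}[s^\frown v]$.
Let $X_n$ be the closed subspace of $\ell_\infty(\kappa^n)$ spanned by the characteristic functions of all these sets.
The $c_0$-sum of the spaces $X_n$ has density $\kappa$, so $Y$ contains it with some distortion $C$. Fix $n>64C^2$ and
an operator $T:X_n\to Y$ witnessing distortion $C$.

For $t\in\kappa^n$, the vector $x_t=\sum_{j=1}^n\chi_{[t|j]}$ has norm $n$. Choose $\psi_t\in\Psi$ with
$\psi_t(Tx_t)\ge n/2$. By the Hahn--Banach theorem, $\psi_t\circ T$ is represented by a finitely additive measure $m_t$ on
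$\kappa^n$ of total variation at most $C$. If $k$ of the indices $j\in\{1,\dots,n\}$ satisfy $m_t([t|j])\ge1/4$, then
$n/2\le kC+n/4$, and so $k>16C$. On the other hand, the sets $[t|(j-1)]\setminus[t|j]$ are pairwise disjoint, so at most
$16C$ of them have $|m_t|$-measure at least $1/16$. Hence there is $j=j(t)\in\{1,\dots,n\}$ with
\begin{equation}\label{level}
m_t([t|j])\ge\tfrac14\quad\text{and}\quad|m_t|\big([t|(j-1)]\setminus[t|j]\big)<\tfrac1{16}.
\end{equation}

We claim that there are $j\in\{1,\dots,n\}$ and $s\in\kappa^{j-1}$ such that, for every $v<\kappa$, some
$t_v\in[s^\frown v]$ has $j(t_v)=j$. Otherwise we could choose the terms of a sequence $t\in\kappa^n$ one at a time so that,
for each $j$, no $t'\in[t|j]$ has $j(t')=j$. This is absurd for $t'=t$ and $j=j(t)$.

The set $B_{s,w}$ is contained in $[s]$. It contains $[s^\frown v]$ if $v\sim w$, and is disjoint from it otherwise. By
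\eqref{level}, the number $\psi_{t_v}(T\chi_{B_{s,w}})=m_{t_v}(B_{s,w})$ is greater than $3/16$ in the first case and less
than $1/16$ in the second. Choose $y_w\in D$ at distance less than $1/16$ from $T\chi_{B_{s,w}}$. Then
$\psi_{t_v}(y_w)>1/8$ if and only if $v\sim w$. So $v\mapsto(\psi_{t_v},y_v,v)$ embeds $\Lambda$ into $U$.
\end{proof}

In particular, the models of Sections 2 and 3 contain no universal space for all Banach spaces of density $\omega_1$ and
$\cc$ respectively. So our method does not decide D\v zamonja's conjecture for the class of all Banach spaces, although
Theorem \ref{mainc} refutes its analogues for UG spaces and for Plichko spaces. We also leave open whether, when CH fails,
a space of density $\omega_1$ containing all UG spaces of that density can itself be UG.

\end{document}
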